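\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\ip}[2]{\left<{#1},{#2}\right>}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\bD}{{\bf\Delta}}
\newcommand{\one}{\mathbf{1}}

\title[A short proof of boundary regularity]{A short proof of the boundary regularity of harmonic maps from $RCD(K,N)$-spaces to $CAT(0)$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Zhang--Zhu boundary regularity theorem for harmonic maps from $RCD(K,N)$ spaces into $CAT(0)$ spaces by means of two explicit barriers. A short coupling argument then makes the proof independent of the interior regularity theory.
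\end{abstract}

\maketitle

\section{Introduction}

Harmonic maps into metric spaces of non-positive curvature were studied by Gromov--Schoen \cite{GS92}, Korevaar--Schoen \cite{KS93} and Jost \cite{Jost97}. Gigli and Tyulenev \cite{GT21} set up their Dirichlet problem on $RCD(K,N)$ spaces, the metric measure spaces with synthetic Ricci curvature at least $K$ and dimension at most $N$.

Throughout the paper, $(X,d,\meas)$ is an $RCD(K,N)$ space with $N<\infty$, and $(Y,d_Y)$ is a complete $CAT(0)$ space. We fix a bounded domain $\Omega\subset X$ with $\meas(X\setminus\Omega)>0$ and put $D={\rm diam}(\Omega)$.

\begin{defn}
For $u\in L^2(\Omega,Y)$, set
$$e_{u,r}(x)=\fint_{B_r(x)}\frac{d_Y^2(u(x),u(y))}{r^2}\,d\meas(y)$$
if $B_r(x)\subset\Omega$, and $e_{u,r}(x)=0$ otherwise. The space $W^{1,2}(\Omega,Y)$ consists of the maps for which
$$E(u)=\sup_{\phi\in C_0(\Omega),\ 0\ls\phi\ls1}\ \limsup_{r\to0}\int_\Omega\phi\, e_{u,r}\,d\meas$$
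is finite. The \emph{harmonic map with boundary data} $w\in W^{1,2}(\Omega,Y)$ is the minimizer of $E$ among the maps $u\in W^{1,2}(\Omega,Y)$ with $d_Y(u,w)\in W^{1,2}_0(\Omega)$.
\end{defn}

Such maps are locally Lipschitz. This is a deep theorem, due to Zhang--Zhu \cite{ZZ18} on Alexandrov spaces and to Mondino--Semola \cite{MS22} and Gigli \cite{Gig23} on $RCD$ spaces. H\"older continuity up to the boundary was obtained by Serbinowski \cite{Ser94} on manifolds and by Huang--Zhang \cite{HZ17} on Alexandrov spaces. Zhang and Zhu \cite{ZZ24} treated $RCD$ spaces under the following conditions.

\begin{defn}
The domain $\Omega$ satisfies an \emph{exterior density condition} if, for some $\lambda,R_0>0$,
$$\meas(B_r(\xi)\setminus\Omega)\gs\lambda\,\meas(B_r(\xi))\qquad\forall\,\xi\in\partial\Omega,\ \ \forall\, r\in(0,R_0).$$
It satisfies a \emph{uniform exterior sphere condition} if, for some $R_0>0$, every $\xi\in\partial\Omega$ lies on the boundary of a ball $B_{R_0}(y)$ disjoint from $\Omega$.
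\end{defn}

Our purpose is to give a simple proof of their main result, with a sharper conclusion in part (B).

\begin{theorem}\label{thm-main}
Let $u$ be the harmonic map with boundary data $w\in W^{1,2}(\Omega,Y)$.

(A) If $\Omega$ satisfies an exterior density condition and $w\in C^\alpha(\overline\Omega,Y)$, then $u\in C^\beta(\overline\Omega,Y)$ for some $\beta\in(0,\alpha)$.

(B) If $\Omega$ satisfies a uniform exterior sphere condition and $w$ is $L$-Lipschitz on $\overline\Omega$, then
\begin{equation}\label{equ-loglip}
d_Y(u(x),u(y))\ls CL\,d(x,y)\log\Big(e+\frac{D}{d(x,y)}\Big)\qquad\forall\,x\neq y\in\overline\Omega,
\end{equation}
where $C=C(K,N,D,R_0)$. In particular, $u\in C^{1-\epsilon}(\overline\Omega,Y)$ for every $\epsilon\in(0,1)$.

In both cases $u$ is redefined on a null set if necessary, and $u=w$ on $\partial\Omega$.
\end{theorem}

\begin{remark}
The logarithm cannot be removed, as the harmonic extension of $|\sin\theta|$ to the unit disc shows. Logarithmic boundary estimates on $RCD$ spaces were proved in \cite{ZZ25}, and for the heat flow in \cite{LZZ26}. Both papers assume in addition that $\partial\Omega$ is ``perimetrically regular''. No such assumption is needed for \eqref{equ-loglip}. For $CAT(\kappa)$ targets, see \cite{GGZZ26}.
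\end{remark}

The proof in \cite{ZZ24} has three main parts. For (A), it quotes Bj\"orn's boundary estimate for harmonic functions \cite{Bjo02}. For (B), it smooths the data by the heat flow, solves a family of auxiliary Dirichlet problems, derives an inequality between two scales, and raises the H\"older exponent by induction. Finally, it applies the interior Lipschitz theorem.

We keep the basic observation, used in \cite{ZZ24}, that $d_Y(u,w(\xi))$ is subharmonic. The first two parts are replaced by a single comparison with an explicit superharmonic function on all of $\Omega$. In case (B) this function is
$$d(\cdot,\xi)+\varphi\big(d(\cdot,y)-R_0\big),\qquad \varphi(s)\approx s\log(1/s),$$
where $B_{R_0}(y)$ is the exterior ball at $\xi$. In case (A) it is an integral of heat potentials of the complement of $\Omega$. Neither auxiliary boundary value problems nor any boundary regularity theorem is used. The Euclidean model $|x|+Ax_n\log(1/x_n)$ is folklore, and so is the idea of building a barrier by adding up contributions from all scales.

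If the interior theorem is granted, as in \cite{ZZ24}, the proof then ends in a few lines. We also show that this theorem is not needed: the boundary estimate can be carried into $\Omega$ directly, by iterating a coupling of heat kernels. The ingredients of this step are known. The two-point argument with quadrilateral comparison comes from \cite{ZZ18}, and heat kernel couplings were applied to harmonic maps in \cite{Stu05,MS22,Gig23}. The proofs in \cite{ZZ18,MS22,Gig23} work at an extremal point of a Hopf--Lax problem, and they need delicate perturbations to move that point off a null set. Here the errors depend on the two points separately, so they can be summed in $L^1$ and no perturbation is required.

Sections 2 and 3 collect standard facts about $RCD$ spaces and harmonic maps. Section 4 contains the barriers and the proof of Theorem \ref{thm-main}. Section 5 removes the interior theorem from that proof; a reader willing to quote it can stop after Section 4.

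\section{Preliminaries}

We may assume $K\ls0$ and $N\gs2$. Constants $c,C>0$ depend only on $K,N,D$ and, where relevant, on $\lambda,R_0$.

The space $X$ is proper and geodesic. It satisfies the Bishop--Gromov inequality \cite{Stu06}, so $\meas$ is doubling at bounded scales, and it supports a local $(1,1)$-Poincar\'e inequality \cite{Raj12}. Since $\meas(X\setminus\Omega)>0$, we have $\|f\|_{L^2}\ls C_\Omega\|\nabla f\|_{L^2}$ on $W_0^{1,2}(\Omega)$; see \cite[Chapter 5]{BB11}.

For $f\in W^{1,2}_{\rm loc}(\Omega)$ and $g\in L^1_{\rm loc}(\Omega)$, we write $\bD f\gs g$ if
$$-\int\ip{\nabla f}{\nabla\phi}d\meas\gs\int g\phi\, d\meas\qquad\text{for all }0\ls\phi\in Lip_0(\Omega).$$
We call $f$ subharmonic if $\bD f\gs0$, and superharmonic if $-f$ is subharmonic. The chain and Leibniz rules hold, and the distance function $d_y=d(\cdot,y)$ satisfies \cite{Gig15}
\begin{equation}\label{equ-lap}
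|\nabla d_y|=1\ \text{ a.e.},\qquad \bD d_y\ls C(1+1/d_y)\ \text{ on }X\setminus\{y\}.
\end{equation}

Let $H_tf(x)=\int f(z)p_t(x,z)d\meas(z)$ be the heat flow; note that $H_t1=1$. For $0<t\ls\max\{1,D^2\}$, the Gaussian bounds of \cite{JLZ16} read
\begin{equation}\label{equ-gauss}
\frac{c\,e^{-d^2(x,z)/3t}}{\meas(B_{\sqrt t}(x))}\ls p_t(x,z)\ls\frac{C\,e^{-d^2(x,z)/5t}}{\meas(B_{\sqrt t}(x))}.
\end{equation}
In the same range of $t$ we have
\begin{equation}\label{equ-heat}
\int_{X\setminus B_{s\sqrt t}(x)}p_t(x,z)d\meas(z)\ls Ce^{-s},\qquad {\rm Lip}(H_tf)\ls \frac{C}{\sqrt t}\|f\|_{L^\infty}.
\end{equation}
The first bound follows from \eqref{equ-gauss} and the volume bound $\meas(B_{s\sqrt t}(x))\ls Ce^{Cs}\meas(B_{\sqrt t}(x))$. The second is in \cite[Section 6]{AGS14}.

We use the maximum principle in a form that does not require finite energy.

\begin{lemma}\label{lem-max}
If $f\in W^{1,2}_{\rm loc}(\Omega)$ is subharmonic and $f\ls g$ for some $g\in W^{1,2}_0(\Omega)$, then $f\ls0$ a.e.
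\end{lemma}

\begin{proof}
Take $g_j\in Lip_0(\Omega)$ with $g_j\to g$ in $W^{1,2}$. The function $\phi_j=(f-(g-g_j))^+$ is at most $g_j^+$. It therefore has compact support and is an admissible test function, which gives
$$\int|\nabla\phi_j|^2d\meas=\int\ip{\nabla f-\nabla(g-g_j)}{\nabla\phi_j}d\meas\ls\|\nabla(g-g_j)\|_{L^2}\|\nabla\phi_j\|_{L^2}.$$
Hence $\phi_j\to0$ in $L^2$. Since also $\phi_j\to f^+$, we get $f^+=0$.
\end{proof}

\section{Sobolev maps and harmonic maps}

Let $n\ls N$ be the essential dimension of $X$ \cite{BS20}. Maps in $L^2(\Omega,Y)$ are Borel and have separable range. The following facts are proved in \cite{GT21}.

\begin{enumerate}
\item If $u\in W^{1,2}(\Omega,Y)$, then $e_{u,r}$ converges as $r\to0$, a.e.\ and in $L^1_{\rm loc}(\Omega)$, to a function $e_u$ with $E(u)=\int_\Omega e_ud\meas$. We write $|du|^2=(n+2)e_u$.
\item For real-valued functions, $|df|=|\nabla f|$. For every $P\in Y$ we have $d_Y(u,P)\in W^{1,2}(\Omega)$ and $|\nabla d_Y(u,P)|\ls|du|$.
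\end{enumerate}

A first variation of the energy shows that a Lipschitz convex function of a harmonic map is subharmonic \cite[Theorem 4.18]{GN21}. In particular, if $u$ is harmonic, then
\begin{equation}\label{equ-sub}
\bD\, d_Y(u,P)\gs0\qquad\forall\,P\in Y.
\end{equation}

The interior theorem is stated below. It is used only in the first of our two proofs of Proposition \ref{prop-global}.

\begin{theorem}[\cite{MS22,Gig23}]\label{thm-int}
A harmonic map $u$ has a locally Lipschitz representative in $\Omega$. If $B_{2r}(x)\subset\Omega$, $r\ls D$ and $P\in Y$, then the Lipschitz constant of $u$ on $B_r(x)$ is at most $Cr^{-1}\sup_{B_{2r}(x)}d_Y(u,P)$.
\end{theorem}

\section{Boundary regularity of harmonic maps}

\subsection{Two barriers}
Fix $\xi\in\partial\Omega$ and put $\rho=d(\cdot,\xi)$, so that $0<\rho\ls D$ on $\Omega$.

\begin{lemma}\label{lem-B}
Under the uniform exterior sphere condition, there is a superharmonic function $b$ on $\Omega$ with
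$$\rho\ls b\ls C\rho\log(e+D/\rho).$$
\end{lemma}

\begin{proof}
Let $B_{R_0}(y)$ be the exterior ball at $\xi$, and let $h=d_y-R_0$. Then $0<h\ls\rho$ on $\Omega$. By \eqref{equ-lap}, there is $a=a(K,N,D,R_0)>0$ such that $\bD\rho\ls a/\rho$ and $\bD h\ls a$ on $\Omega$. Define $\varphi$ on $[0,D]$ by
$$\varphi(0)=0,\qquad \varphi'(s)=a\int_s^De^{a(\tau-s)}\frac{d\tau}{\tau}.$$
Then $\varphi''+a\varphi'=-a/s$ and $0\ls\varphi'(s)\ls ae^{aD}\log(D/s)$. The function $b=\rho+\varphi(h)$ is locally Lipschitz in $\Omega$, and
$$\bD b\ls\frac a\rho+a\varphi'(h)+\varphi''(h)=\frac a\rho-\frac ah\ls0.$$
Finally, $0\ls\varphi(h)\ls\varphi(\rho)\ls ae^{aD}\rho\log(eD/\rho)$.
\end{proof}

\begin{lemma}\label{lem-A}
Under the exterior density condition, there is $\beta_0=\beta_0(K,N,D,\lambda,R_0)>0$ with the following property. For each $\beta\in(0,\beta_0]$ there is a superharmonic function $b$ on $\Omega$ with
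$$\rho^\beta\ls b\ls C\beta^{-1}\rho^\beta.$$
\end{lemma}

\begin{proof}
Let $S_r=B_r(\xi)\setminus\Omega$. By doubling, $\meas(S_r)\gs c\,\meas(B_r(\xi))$ for all $r\ls D$. Put
$$\psi_r=\frac1{r^2}\int_0^{r^2}H_s\one_{S_r}\,ds,\qquad 0<r\ls D.$$
Then $0\ls\psi_r\ls1$. Moreover $\Delta\psi_r=r^{-2}(H_{r^2}\one_{S_r}-\one_{S_r})$, which is nonnegative on $\Omega$. There are constants $c_1,C_1$ such that
$$\psi_r(\xi)\gs c_1,\qquad \psi_r\ls C_1r/\rho,\qquad {\rm Lip}(\psi_r)\ls C_1/r.$$
Indeed, the first bound is \eqref{equ-gauss} for $s\in[r^2/2,r^2]$, and the other two follow from \eqref{equ-heat}. (The second is trivial where $\rho\ls2r$. Elsewhere, $S_r$ is at distance at least $\rho/2$.)

For $\beta\ls1/2$, define
$$b(x)=\int_0^D\big(\psi_r(\xi)-\psi_r(x)\big)\,r^{\beta-1}dr.$$
The integrals over $[\tau,D]$ are Lipschitz and superharmonic in $\Omega$, and they converge uniformly to $b$ as $\tau\to0$. By Caccioppoli's inequality they are bounded in $W^{1,2}_{\rm loc}(\Omega)$. Hence $b\in W^{1,2}_{\rm loc}(\Omega)$ is superharmonic. Splitting the integral at $r=\rho=\rho(x)$, we obtain
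$$\Big|b(x)-\int_0^\rho\psi_r(\xi)r^{\beta-1}dr\Big|\ls C_1\int_0^\rho\frac r\rho\, r^{\beta-1}dr+C_1\int_\rho^\infty\frac\rho r\, r^{\beta-1}dr\ls3C_1\rho^\beta.$$
Thus $(c_1/\beta-3C_1)\rho^\beta\ls b\ls(1/\beta+3C_1)\rho^\beta$. Take $\beta_0=\min\{1/2,\ c_1/(3C_1+1)\}$.
\end{proof}

\subsection{Boundary regularity}
By a \emph{modulus} we mean a continuous nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ such that $\omega(0+)=0$ and $\omega(s)/s$ is nonincreasing. Both $s^\beta$, for $0<\beta\ls1$, and $s\log(e+D/s)$ are moduli. The next proposition turns an estimate at boundary points into a global one.

\begin{proposition}\label{prop-global}
Let $u$ be the harmonic map with boundary data $w\in C(\overline\Omega,Y)\cap W^{1,2}(\Omega,Y)$, and let $\omega$ be a modulus. Suppose that
\begin{equation}\label{equ-bdry}
d_Y(u(x),w(\xi))\ls\omega(d(x,\xi))\qquad\forall\,x\in\Omega,\ \ \forall\,\xi\in\partial\Omega.
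\end{equation}
Then $u$ has a continuous representative on $\overline\Omega$, equal to $w$ on $\partial\Omega$, such that
$$d_Y(u(x),u(y))\ls C\,\omega(d(x,y))+C\,\mathcal E\,d(x,y),\qquad\text{where }\ \mathcal E^2=E(u)/\meas(\Omega).$$
\end{proposition}

\begin{proof}[First proof]
Take the representative of Theorem \ref{thm-int} and set $u=w$ on $\partial\Omega$. By continuity, \eqref{equ-bdry} holds for this representative and for all $x\in\overline\Omega$. Let $r=d(x,y)>0$, let $\xi\in\partial\Omega$ be nearest to $x$, and let $\delta=d(x,\xi)$.

If $\delta\ls4r$, then \eqref{equ-bdry} gives $d_Y(u(x),u(y))\ls2\omega(5r)\ls10\,\omega(r)$. If $\delta>4r$, Theorem \ref{thm-int} on $B_{\delta/4}(x)$ with $P=w(\xi)$ gives $d_Y(u(x),u(y))\ls Cr\,\omega(2\delta)/\delta\ls C\omega(r)$. This proof does not need the term containing $\mathcal E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
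In case (A), fix $\beta\in(0,\min\{\alpha,\beta_0\})$ and let $L>0$ be a $C^\beta$-constant of $w$. Take the barrier of Lemma \ref{lem-A} and $\omega(s)=CL\beta^{-1}s^\beta$. In case (B), we may assume $L>0$. Take the barrier of Lemma \ref{lem-B} and $\omega(s)=CLs\log(e+D/s)$. In either case, the barrier $b$ at $\xi\in\partial\Omega$ satisfies
$$d_Y(w,w(\xi))\ls Lb\ls\omega(d(\cdot,\xi))\qquad\text{on }\Omega.$$
The function $d_Y(u,w(\xi))-Lb$ is subharmonic by \eqref{equ-sub}. By the triangle inequality, it is at most $d_Y(u,w)\in W^{1,2}_0(\Omega)$. Lemma \ref{lem-max} now gives
$$d_Y(u,w(\xi))\ls Lb\ls\omega(d(\cdot,\xi))\qquad\text{a.e. in }\Omega.$$
Apply this to a countable dense set of points $\xi$, and redefine $u=w$ on the exceptional null set. Then \eqref{equ-bdry} holds, by continuity in $\xi$. Proposition \ref{prop-global} yields both (A) and (B); in case (B), note that $E(u)\ls E(w)\ls L^2\meas(\Omega)$.
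\end{proof}

\section{A proof without the interior Lipschitz estimate}

We now prove Proposition \ref{prop-global} without using Theorem \ref{thm-int} or any continuity of $u$. By \eqref{equ-bdry}, $u$ is bounded. Extend it to $X$ by a constant value in $u(\Omega)$, and put
$$F(x,y)=d_Y(u(x),u(y)),\qquad M=\sup F.$$

We need three standard facts. The first is Reshetnyak's quadrilateral inequality in $Y$ (see \cite[Proposition 2.4]{Stu03}):
\begin{equation}\label{equ-quad}
2F(x,y)F(x',y')\gs\big[F^2(x',y)-F^2(x',x)\big]+\big[F^2(y',x)-F^2(y',y)\big].
\end{equation}

The second is the $W_\infty$-contraction of the heat flow \cite[Theorem 4.4]{Sav14}. It provides, for all $x,y\in X$ and $t>0$, a coupling $\pi$ of $p_t(x,\cdot)\meas$ and $p_t(y,\cdot)\meas$ such that
\begin{equation}\label{equ-coupling}
d(x',y')\ls e^{-Kt}d(x,y)\qquad\text{for $\pi$-a.e. }(x',y').
\end{equation}

The third is the pointwise form of the Poincar\'e inequality \cite[Theorem 3.2]{HK00}. Apply it to the functions $d_Y(u,P)$, with $P$ in a countable dense subset of $u(\Omega)$. It gives an absolute constant $\sigma\gs1$ and a Borel function $G:X\to[0,\infty]$ such that
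\begin{equation}\label{equ-haj}
F(x,y)\ls r\,\big(G(x)+G(y)\big)\qquad\text{if }x,y\in U_r\text{ and }d(x,y)\ls r,
\end{equation}
where $U_r=\{x:d(x,X\setminus\Omega)>\sigma r\}$. On $\Omega$, the function $G$ is a multiple of the maximal function of $|du|$ over balls in $\Omega$, set equal to $\infty$ on a null set. Outside $\Omega$ it is zero. By the maximal theorem, $\|G\|_{L^2}^2\ls CE(u)$. Hence \eqref{equ-gauss} and doubling give
\begin{equation}\label{equ-HG}
H_1G\ls C\fint_\Omega G\,d\meas\ls C\mathcal E\qquad\text{on }\Omega.
\end{equation}

\subsection{An approximate mean value inequality}
The next two lemmas are $L^1$ versions of pointwise statements used in \cite{MS22,Gig23}. Fix an open set $U\Subset\Omega$.

\begin{lemma}\label{lem-energy}
Let $Q_t(x)=\int F^2(x,z)p_t(x,z)d\meas(z)$. Then $Q_t/t\to2|du|^2$ in $L^1(U)$ as $t\to0$.
\end{lemma}

\begin{proof}
Put $\kappa_r(x)=r^{-2}\fint_{B_r(x)}F^2(x,\cdot)d\meas$. As $r\to0$, we have $\kappa_r\to e_u$ a.e.\ and in $L^1(U)$. Since also $\kappa_r\ls M^2/r^2$, the family $\{\kappa_r\}_{r>0}$ is bounded in $L^1(U)$.

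By \eqref{equ-gauss} and volume comparison, the annulus $j\sqrt t\ls d(x,z)<(j+1)\sqrt t$ contributes at most $Ce^{-j}\kappa_{(j+1)\sqrt t}(x)$ to $Q_t(x)/t$. So the contribution of $X\setminus B_{R\sqrt t}(x)$ is $O(e^{-R})$ in $L^1(U)$, uniformly in $t$. The contribution of $B_{R\sqrt t}(x)$ is dominated by a family that converges in $L^1(U)$, and it remains to find its a.e.\ limit.

Let $\nu_n$ be the volume of the unit ball in $\mathbb R^n$, and let $V_t=\meas(B_{\sqrt t}(x))/\nu_n$. For a.e.\ $x$, the spaces $(X,d/\sqrt t,\meas/V_t,x)$ converge to $\mathbb R^n$ with Lebesgue measure \cite{BS20}. Heat kernels converge along with the spaces \cite[Theorem 3.3]{AHT18}. Thus, uniformly for $z\in B_{R\sqrt t}(x)$,
$$V_t\,p_t(x,z)=(1+o(1))\,\gamma\big(d(x,z)/\sqrt t\big),\qquad \gamma(s)=(4\pi)^{-n/2}e^{-s^2/4}.$$
Moreover, for every $s>0$,
$$\frac1{tV_t}\int_{B_{s\sqrt t}(x)}F^2(x,\cdot)d\meas=\frac{\meas(B_{s\sqrt t}(x))}{V_t}\,s^2\kappa_{s\sqrt t}(x)\longrightarrow\nu_ne_u(x)s^{n+2}.$$
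Integrating $\gamma$ against these increasing functions of $s$, we find that the required limit is $|du|^2(x)\,\nu_n\int_0^R\gamma(s)s^{n+1}ds$. Finally, $\nu_n\int_0^\infty\gamma(s)s^{n+1}ds=2$.
\end{proof}

\begin{lemma}\label{lem-mean}
There are Borel functions $\eta_t:U\to[0,\infty]$ with $\|\eta_t\|_{L^1(U)}=o(t)$ such that
$$\int\big[F^2(z,y)-F^2(z,x)\big]p_t(x,z)d\meas(z)\gs F^2(x,y)-\eta_t(x)\qquad\forall\,x\in U,\ \ \forall\,y\in X.$$
\end{lemma}

\begin{proof}
Let $P\in u(X)$ and $f=d_Y^2(u,P)$. It is well known that $\bD f\gs2|du|^2$ on $\Omega$; we recall the argument because the constant matters. Let $0\ls\phi\in Lip_0(\Omega)$, and let $A=1-s\phi$ with $s>0$ small. Let $u_s(x)$ be the point at fraction $A(x)$ of the geodesic from $P$ to $u(x)$. Comparison with a Euclidean triangle gives
$$d_Y^2(u_s(x),u_s(y))\ls A(x)A(y)F^2(x,y)+\big(A(x)-A(y)\big)\big((Af)(x)-(Af)(y)\big).$$
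Averaging over small balls, we get $|du_s|^2\ls A^2|du|^2+\ip{\nabla A}{\nabla(Af)}$. Since $E(u_s)\gs E(u)$, the terms of first order in $s$ give $-\int\ip{\nabla\phi}{\nabla f}d\meas\gs2\int\phi|du|^2d\meas$, as claimed.

Choose $\chi\in Lip_0(\Omega)$ with $0\ls\chi\ls1$, $\chi=1$ near $\overline U$ and $\Delta\chi\in L^\infty$ \cite[Lemma 6.7]{AMS16}. By the Leibniz rule, on $X$ we have
$$\bD(\chi f)\gs k:=2\chi|du|^2-4M|\nabla\chi||du|-M^2|\Delta\chi|.$$
The function $k\in L^1(X)$ has compact support, equals $2|du|^2$ on $U$, and does not depend on $P$. Test this inequality with $H_s\phi$, where $0\ls\phi\in Lip_0(X)$, and integrate over $s\in(0,t)$. We obtain
$$H_tf-f\gs H_t(\chi f)-\chi f\gs\int_0^tH_sk\,ds\qquad\text{a.e. in }U.$$
For fixed $t$, one null set serves for a countable dense set of points $P$, and hence, by continuity in $P$, for all $P\in u(X)$. Put $\eta_t=\infty$ on this null set and $\eta_t=|Q_t-\int_0^tH_sk\,ds|$ elsewhere. Taking $P=u(y)$ gives the stated inequality. Both $Q_t/t$ and $t^{-1}\int_0^tH_sk\,ds$ tend to $2|du|^2$ in $L^1(U)$, so $\|\eta_t\|_{L^1(U)}=o(t)$.
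\end{proof}

\subsection{Iterating the coupling}

\begin{proof}[Second proof of Proposition \ref{prop-global}]
Fix $r>0$, and let $U=U_r$ and $\epsilon=2\omega((\sigma+1)r)$. Suppose that $x,y\in\Omega$, $d(x,y)\ls r$, and one of the two points is not in $U$. Then both lie within $(\sigma+1)r$ of a common boundary point, and \eqref{equ-bdry} gives $F(x,y)\ls\epsilon$.

For $\ell\in\mathbb N$ and $t=1/\ell$, define nonnegative functions on $X$ by
$$\theta_t=\one_U\Big(\frac{\eta_t}{2\epsilon}+MH_t\one_{X\setminus\Omega}\Big),\qquad g_0=rG,\qquad g_{j+1}=H_tg_j+\theta_t.$$
By Lemma \ref{lem-mean} and \eqref{equ-heat}, $\|\theta_t\|_{L^1}=o(t)$. We claim that, for $0\ls j\ls\ell$,
\begin{equation}\label{equ-claim}
F(x,y)\ls\epsilon+g_j(x)+g_j(y)\qquad\text{if }x,y\in\Omega\text{ and }d(x,y)\ls e^{Kjt}r.
\end{equation}
Only pairs with $F(x,y)>\epsilon$ need to be considered, and for these $x,y\in U$. So the case $j=0$ is \eqref{equ-haj}.

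Assume \eqref{equ-claim} for $j$. Take a pair with $F(x,y)>\epsilon$ and $d(x,y)\ls e^{K(j+1)t}r$, and let $\pi$ be the coupling in \eqref{equ-coupling}. Integrate \eqref{equ-quad} against $\pi$. Each bracket depends on only one of $x',y'$, so Lemma \ref{lem-mean} applies to both, and
$$2F(x,y)\int F\,d\pi\gs2F^2(x,y)-\eta_t(x)-\eta_t(y).$$
Dividing by $2F(x,y)>2\epsilon$, we get
$$F(x,y)\ls\int F\,d\pi+\frac{\eta_t(x)+\eta_t(y)}{2\epsilon}.$$
For $\pi$-a.e.\ $(x',y')$ we have $d(x',y')\ls e^{Kjt}r$. The induction hypothesis and the bound $F\ls M$ then give
$$F(x',y')\ls\epsilon+(g_j+M\one_{X\setminus\Omega})(x')+(g_j+M\one_{X\setminus\Omega})(y').$$
Integrating this against $\pi$ proves \eqref{equ-claim} for $j+1$.

Now $g_\ell=rH_1G+\sum_{j<\ell}H_{jt}\theta_t$. The $L^1$-norm of the sum is at most $\ell\,\|\theta_{1/\ell}\|_{L^1}$, which tends to $0$ as $\ell\to\infty$. Along a subsequence, the sum therefore tends to $0$ outside a null set $Z_r$. By \eqref{equ-claim} with $j=\ell$ and by \eqref{equ-HG},
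$$F(x,y)\ls C\omega(r)+C\mathcal E r\qquad\text{if }x,y\in\Omega\setminus Z_r\text{ and }d(x,y)\ls e^Kr.$$
Let $Z$ be the union of the sets $Z_r$ over rational $r$. Letting $r$ decrease to $e^{-K}d(x,y)$, we obtain the required estimate for all $x,y\in\Omega\setminus Z$. This set is dense in $\overline\Omega$ and $Y$ is complete, so $u|_{\Omega\setminus Z}$ extends to $\overline\Omega$ with the same estimate. By \eqref{equ-bdry}, the extension equals $w$ on $\partial\Omega$.
\end{proof}

\end{document}
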